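# Exact minimax rates for test-time LLM ensembling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Amini study how to learn the weights of a voting ensemble from $Q$ questions and $N$ generations per model and question. Under a one-sided margin condition with exponent $\beta$, they prove the excess-risk bound $\widetilde O(Q^{-1/2}+N^{-\beta/2})$. We determine the minimax excess risk up to constant factors, for all $Q$, $N$, $\beta$ and any fixed numbers of models and answers. With $D=\sqrt{N\min\{N,\log(eQ)\}}$, the rate is $Q^{-1/2}+(\log(eN)/D)^\beta$ under their condition and $Q^{-1/2}+D^{-\beta}$ under its two-sided version. One estimator attains both rates without knowing the margin parameters. We also determine the rate in their scalar submodel for all sample sizes. This disproves their spectral minimax conjecture for every $\beta>0$.

## 1. Problem and results

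### 1.1 Setting

We use the model of Zhang and Amini [1], which builds on Komiyama, Oba and Oyamada [2]. There are $K\ge2$ models and at most $A\ge2$ answers per question. Label the gold answer $1$, and pad the answer set to size $A$ with answers of probability zero. Write $\Delta_A$ for the probability simplex in $\mathbb R^A$.

On a random question $q$, model $i$ has answer distribution $p_i(q)\in\Delta_A$. For $p\in\mathbb R^A$ and $w\in\Delta_K$, put
$$
M(p)=p(1)-\max_{a\ge2}p(a),\qquad p_w(q)=\sum_iw_ip_i(q),\qquad M_q(w)=M(p_w(q)).
$$
The clean risk is $R(w)=\mathbb P\{M_q(w)\le0\}$. We will use
$$
|M(p)-M(p')|\le2\|p-p'\|_\infty,\qquad |M_q(w)-M_q(w')|\le\|w-w'\|_1 .
$$

The learner sees $Q$ independent labeled questions. For each question it also sees independent answers $Y_{i,r}\sim p_i(q)$, for $i\le K$ and $r\le N$. As in the lower bounds of [1], $q$ is uniform on $[0,1]$, and an *instance* is an arbitrary measurable map $q\mapsto(p_i(q))_{i\le K}$. Our upper bounds hold on any question space.

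Fix $\beta>0$ and $L\ge1$. Let $\mathcal P_1$ and $\mathcal P_2$ be the classes of instances in which some minimizer $w^\star$ of $R$ satisfies, for all $t>0$,
$$
\mathcal P_1:\ \ \mathbb P\{0<M_q(w^\star)\le t\}\le Lt^\beta,
\qquad\qquad
\mathcal P_2:\ \ \mathbb P\{|M_q(w^\star)|\le t\}\le Lt^\beta .
$$
The first is Assumption 2.1 of [1], with its constants $C_m,t_0$ absorbed into $L=\max\{1,C_m,t_0^{-\beta}\}$. Nothing is assumed at other weights. The minimax risks are
$$
\mathcal R_j(Q,N)=\inf_{\widehat w}\sup_{\mathcal P_j}\mathbb E\,[R(\widehat w)-R(w^\star)],\qquad j=1,2.
$$

### 1.2 Best previous results

To our knowledge, the best results for this problem are those of [1]. Its main theorem (Theorem 2.2) shows that on $\mathcal P_1$, with probability at least $1-\delta$, buffered empirical risk minimization (ERM) has excess risk at most a constant times
$$
\sqrt{\frac{K\log(AQ)+\log(1/\delta)}{Q}}+L\left(\frac{\log(KAQ/\delta)}{N}\right)^{\beta/2}.\tag{1}
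$$
However many questions are available, (1) gives nothing better than order $(\log N/N)^{\beta/2}$.

Rates sharp up to constants were known only for a *scalar submodel*. There $Z_1,\dots,Z_Q$ are i.i.d. from a law $G$ on $[-1,1]$ with $G([-t,t])\le Lt^\beta$, and one observes $S_j\sim\mathrm{Bin}(n,(1+Z_j)/2)$. The task is to guess the sign of $\theta(G)=\int\operatorname{sgn}\,dG$, and a wrong guess costs $|\theta(G)|$. Corollary 5.2, Theorem 6.3 and Corollary 5.8 of [1] show that the minimax regret $\mathcal R^{\rm dec}_{Q,n}$ has order

- $Q^{-1/2}$ if $Q\lesssim n^\beta$;
- $(n\log Q)^{-\beta/2}$ if $\beta\le1$ and $n^{\beta+1+\zeta}\le Q\le e^{cn}$, for fixed $\zeta>0$;
- $n^{-\beta}$ if $Q\gtrsim4^nn^{2\beta+1/2}$.

The lower bounds transfer to general ensembles. Matching estimators for general ensembles were left open. Conjecture 6.4 of [1] asserts that, for all $Q$ and $n$,
$$
\mathcal R^{\rm dec}_{Q,n}\asymp\Psi_\beta(Q,n):=\inf_{1\le d\le n}\Big\{d^{-\beta}+\frac{\kappa_{d,n}}{\sqrt Q}\Big\},
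\qquad \kappa_{d,n}^2=\prod_{r=0}^{d-1}\frac{n+r+2}{n-r}.\tag{2}
$$

### 1.3 New results

**Theorem 1 (minimax rates).** Let $D=\sqrt{N\min\{N,\log(eQ)\}}$. For all $Q,N\ge1$,
$$
\mathcal R_1(Q,N)\asymp Q^{-1/2}+\Big(\frac{\log(eN)}{D}\Big)^{\beta},
\qquad
\mathcal R_2(Q,N)\asymp Q^{-1/2}+D^{-\beta}.
$$
The constants depend only on $K,A,\beta,L$.

The upper bounds follow from a more explicit statement.

**Theorem 2 (one adaptive estimator).** Let $T=e+Q/K$ and $D_K=\sqrt{N\min\{N,\log T\}}$. There is an estimator $\widehat w$, not depending on $\beta$ or $L$, with the following property. For every instance in $\mathcal P_1$ and every $x>0$, with probability at least $1-3e^{-x}$,
$$
R(\widehat w)-R(w^\star)\le C_{\beta,L}\left[\sqrt{\frac{K\log A+x}{Q}}+\frac{x}{Q^{5/8}}+\Big(\frac{\log(AN)}{D_K}\Big)^\beta\right].
$$
On $\mathcal P_2$, the same estimator satisfies this bound with $\log A$ in place of $\log(AN)$.

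**Theorem 3 (the scalar model).** For all $\beta>0$, $L\ge1$ and $Q,n\ge1$,
$$
\mathcal R^{\rm dec}_{Q,n}\asymp_{\beta,L}Q^{-1/2}+\big(n\log(eQ)\big)^{-\beta/2}+n^{-\beta}.
$$
Conjecture (2) is false for every $\beta>0$. At $Q=\lceil(n\log n)^\beta\rceil$,
$$
\Psi_\beta(Q,n)\big/\mathcal R^{\rm dec}_{Q,n}\gtrsim(\log n/\log\log n)^{\beta/2}\to\infty .
$$

For $N\ge2$, Theorem 1 gives the following picture.

| | One-sided margin | Two-sided margin |
|---|---|---|
| Transition point $Q_0$ | $(N/\log N)^\beta$ | $(N\log N)^\beta$ |
| $Q\le Q_0$ | $Q^{-1/2}$ | $Q^{-1/2}$ |
| $Q_0\le Q\le e^N$ | $(\log N)^\beta(N\log Q)^{-\beta/2}$ | $(N\log Q)^{-\beta/2}$ |
| $Q\ge e^N$ | $(\log N/N)^\beta$ | $N^{-\beta}$ |

Under the same assumption as (1), the factor $\sqrt{\log Q}$ disappears from the first term, and with many questions the exponent of $N$ doubles. Dropping the margin condition on the negative side costs exactly a factor $(\log N)^\beta$ in the second term. In particular, (1) is sharp on $\mathcal P_1$, including its logarithm, when $N^{\beta+\zeta}\le Q\le N^{1/\zeta}$.

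We do not claim that the dependence on $K$ and $A$ is optimal, or that the estimator is computationally efficient.

### 1.4 Method and credit

We add a correction to the buffered loss of [1], making it unbiased for a polynomial that essentially majorizes the clean loss. The correction can be large only on questions whose empirical margin is near the threshold. The spectral formula (2) does not account for this localization. A small penalty on the correction handles weights at which no margin condition holds.

Several ingredients come from earlier work.

- Pairing unbiased polynomial estimation with moment matching follows [3, 4, 5].
- The scale $1/D$ appears in Wasserstein estimation of binomial mixtures [6, 7]. Global coefficient bounds of the form $\mathrm{poly}(N)e^{O(d^2/N)}$ appear in [7] and [1]. Our Lemma 4 is local, dimension-free and has no polynomial prefactor. Its proof is related to bounds for elementary symmetric polynomials [8, 9].
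- Band-limited smoothing followed by Taylor truncation is used in [10].
- Deconvolved ERM appears in [11], and variance penalization in [12].
- Lemma 6 is an elementary asymmetric relative of the bounds for approximating the sign function in [13].
- Hiding question identities by random assignment is adapted from [1].

## 2. A local bound for unbiased polynomial estimators

Write $(N)_j=N(N-1)\cdots(N-j+1)$, and let $[t^\alpha]$ denote the coefficient of the monomial $t^\alpha$. Let $P$ be a real polynomial on $\mathbb R^A$ of degree at most $N$. For any center $z\in\mathbb R^A$, define
$$
\widehat P(\xi_1,\dots,\xi_N)=\sum_{|\alpha|\le N}\frac{\partial^\alpha P(z)}{(N)_{|\alpha|}}\,[t^\alpha]\prod_{r=1}^N\big(1+\langle t,\xi_r-z\rangle\big).\tag{3}
$$
This function is symmetric and affine in each $\xi_r$. Since $[t^\alpha](1+\langle t,y\rangle)^N=(N)_{|\alpha|}y^\alpha/\alpha!$, Taylor's formula gives $\widehat P(\xi,\dots,\xi)=P(\xi)$.

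By polarization, a symmetric multi-affine function is determined by its diagonal. Hence $\widehat P$, the classical polar form of $P$, does not depend on $z$. If the $\xi_r$ are independent with common mean $p$, then $\mathbb E\widehat P=P(p)$.

**Lemma 4.** Let $\xi_1,\dots,\xi_N\in\Delta_A$ have average $\bar\xi$. Let $c\in\mathbb R$ and $0<\rho\le N/6$. If $|\partial^\alpha(P-c)(\bar\xi)|\le H\rho^{|\alpha|}$ for all $\alpha$, including $\alpha=0$, then
$$
|\widehat P(\xi_1,\dots,\xi_N)-c|\le H\exp(30\rho^2/N).
$$

*Proof.* For a power series in $t$, let $\|\cdot\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. Put $u_r=(e\rho/N)\langle t,\xi_r-\bar\xi\rangle$. Then $\sum_ru_r=0$ and $\|u_r\|\le2e\rho/N\le1$.

Apply (3) to $P-c$ with $z=\bar\xi$. Since $(N)_j\ge(N!)^{j/N}\ge(N/e)^j$,
$$
|\widehat P-c|\le H\Big\|\prod_r(1+u_r)\Big\|=H\Big\|\prod_r(1+u_r)e^{-u_r}\Big\|.
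$$
Now $(1+u)e^{-u}=1-\sum_{j\ge2}(j-1)(-u)^j/j!$, and $\sum_{j\ge2}(j-1)/j!=1$. So the $r$th factor has norm at most $1+\|u_r\|^2$. The product has norm at most $\exp(4e^2\rho^2/N)$, and $4e^2<30$. ∎

## 3. A localized surrogate loss

Fix a real number $0<d\le N/64$ and an integer $\ell\ge\ell_0:=1+\lceil\log_2A\rceil$. Put
$$
\tau_\ell=\frac{128\ell}{d},\qquad
\psi_\ell(s)=\min\Big\{1,\Big(\frac{\tau_\ell}{4|s-\tau_\ell|}\Big)^{\ell}\Big\},\qquad
\eta=e^{-N/2},
$$
with $\psi_\ell(\tau_\ell)=1$. Write $\operatorname{sinc}y=\sin y/y$, and let $\phi(y)=c_\ell\operatorname{sinc}(y/(2\ell))^{2\ell}$ be normalized to a probability density on $\mathbb R$. For $p\in\mathbb R^A$, define
$$
v(p)=\int_{\mathbb R^A}\mathbf 1\{M(p+y/d)>\tau_\ell\}\prod_{a=1}^A\phi(y_a)\,dy,
\qquad \Lambda=1+v-2v^2 .
$$
Let $P_\ell$ be the Taylor polynomial of $\Lambda$ of total degree $N$ at the origin.

**Lemma 5.** Fix $p\in\Delta_A$, and let $\chi$ be the constant $\mathbf 1\{M(p)\le\tau_\ell\}$. Then
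$$
P_\ell(p)\ge\mathbf 1\{M(p)\le0\}-3\eta,\tag{4}
$$
and for every multi-index $\alpha$,
$$
|\partial^\alpha(P_\ell-\chi)(p)|\le3\big(\psi_\ell(M(p))+\eta\big)(4d)^{|\alpha|}.\tag{5}
$$

*Proof.* **Step 1: the kernel.** We claim that for all $j\ge0$ and $u\ge8\ell$,
$$
\int|\phi^{(j)}|\le1,\qquad\int_{|y|\ge u}|\phi^{(j)}|\le(8\ell/u)^\ell.\tag{6}
$$
Bernstein's inequality states that $\|f'\|_1\le\|f\|_1$ when $f\in L^1(\mathbb R)$ has Fourier transform supported in $[-1,1]$ [14, Ch. 11]. This applies to $\phi$ and its derivatives, and gives the first bound.

For the second, note that $\operatorname{sinc}\ge2/\pi$ on $[-\pi/2,\pi/2]$, so $c_\ell\le(\pi/2)^{2\ell}/(2\pi\ell)$. Integration by parts in
$$
\operatorname{sinc}^{(j)}(y)=\operatorname{Re}\int_0^1(is)^je^{isy}\,ds
$$
gives $|\operatorname{sinc}^{(j)}(y)|\le2/|y|$. By the Leibniz rule, $|\phi^{(j)}(y)|\le c_\ell(4\ell/|y|)^{2\ell}$. The tail integral is therefore at most $\frac2{2\ell-1}(2\pi\ell/u)^{2\ell-1}$. Since $\ell\ge2$, this proves (6).

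**Step 2: the smooth surrogate.** Write $\psi=\psi_\ell(M(p))$. Differentiating the convolution, and using $\int\phi^{(j)}=0$ for $j\ge1$, gives
$$
\partial^\alpha\big(v-(1-\chi)\big)(p)=(-d)^{|\alpha|}\int\big[\mathbf 1\{M(p+y/d)>\tau_\ell\}-(1-\chi)\big]\prod_a\phi^{(\alpha_a)}(y_a)\,dy .
$$
The bracket has absolute value at most one. It vanishes unless some $|y_a|$ is at least $u:=d|M(p)-\tau_\ell|/2$. Also $\psi=\min\{1,(16\ell/u)^\ell\}$. A union bound over the $A\le2^\ell$ coordinates and (6) give
$$
\big|\partial^\alpha\big(v-(1-\chi)\big)(p)\big|\le\psi\,d^{|\alpha|}.
$$

We have $0\le v\le1$ and $\Lambda=(1-v)(1+2v)=1+v(1-2v)$. Thus $\Lambda\ge0$. If $M(p)\le0$, then $v(p)\le4^{-\ell}\le1/2$, so $\Lambda(p)\ge1$. Hence
$$
\Lambda(p)\ge\mathbf 1\{M(p)\le0\}.\tag{7}
$$
The two formulas for $\Lambda$ also give $|\Lambda(p)-\chi|\le3\psi$. For $\alpha\ne0$, every term in the Leibniz expansion of $\partial^\alpha(v^2)$ contains a derivative of $v$ of positive order, so $|\partial^\alpha(v^2)(p)|\le\psi(2d)^{|\alpha|}$. Therefore, for all $\alpha$,
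$$
|\partial^\alpha(\Lambda-\chi)(p)|\le3\psi\,(2d)^{|\alpha|}.\tag{8}
$$
This step is valid at every point of $\mathbb R^A$. In particular, $\|\partial^\alpha\Lambda\|_\infty\le3(2d)^{|\alpha|}$ for $\alpha\neq0$.

**Step 3: truncation.** Let $j=|\alpha|\le N$. Since $\|p\|_1=1$ and $4d\le N/16$, Taylor's theorem gives
$$
|\partial^\alpha(\Lambda-P_\ell)(p)|\le\frac{3(2d)^{N+1}}{(N+1-j)!}\le3(4d)^j\,2^{-N-1}e^{4d}\le3\eta(4d)^j .
$$
For $j>N$, the left side is at most $3(2d)^j\le3\eta(4d)^j$. Combining these bounds with (7) and (8) proves the lemma. ∎

## 4. The estimator and proof of Theorem 2

### 4.1 Definition

Recall that $T=e+Q/K$, and let $N_0=\lceil\exp(T^{1/8})\rceil$. If $N>N_0$, keep only the first $N_0$ generations. Until Section 4.5, $N\le N_0$ denotes the number kept. Set
$$
m=\min\{N,\log T\},\qquad d=\sqrt{Nm}/64=D_K/64,\qquad\lambda=T^{-1/4}.
$$
Let $W\subset\Delta_K$ be a maximal $1/N$-separated set in $\ell_1$. It is a $1/N$-net, and $|W|\le(3N)^K$ by comparing volumes.

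For one question and a weight $w$, put $\xi_r=\sum_iw_i\mathbf e_{Y_{i,r}}\in\Delta_A$, where $\mathbf e_a$ is a coordinate vector. Given $q$, the $\xi_r$ are independent with mean $p_w(q)$. Define
$$
\widehat M(w)=M(\bar\xi),\qquad
f_{w,\ell}=\mathbf 1\{\widehat M(w)\le\tau_\ell\},\qquad
g_{w,\ell}=\widehat{P_\ell}(\xi_1,\dots,\xi_N)-f_{w,\ell}.
$$
Thus $f$ is the buffered loss and $g$ is its correction. Write $\mathbb E_Q$ for the average over the training questions. The estimator is the first component of a minimizer $(\widehat w,\widehat\ell)$ of
$$
J(w,\ell)=\mathbb E_Q\big[f_{w,\ell}+g_{w,\ell}+\lambda|g_{w,\ell}|\big],
\qquad w\in W,\quad\ell_0\le\ell\le\ell_0+N .
$$

By construction, $\mathbb E(f_{w,\ell}+g_{w,\ell})=\mathbb EP_\ell(p_w(q))$. Apply (5) at $p=\bar\xi$, and then Lemma 4 with $\rho=4d$. Since $30(4d)^2/N\le m/8$,
$$
|g_{w,\ell}|\le3T^{1/8}\big(\psi_\ell(\widehat M(w))+\eta\big)\le b:=6T^{1/8}.\tag{9}
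$$

We may assume $Q\ge K\log(2A)$, since otherwise Theorem 2 is trivial. Then $T\le4Q/K$ and $\log A\le T$. Below, $C$ denotes an absolute constant.

### 4.2 An oracle inequality

**The buffered losses.** The event $\{\widehat M(w)>\tau\}$ is an intersection of $A-1$ homogeneous linear inequalities in $(w,\tau)\in\mathbb R^{K+1}$. By Sauer's lemma, these events produce at most $(esA/(K+1))^{K+1}$ patterns on $s\ge K+1$ data points. Their VC dimension is therefore at most $CK\log A$.

A class of VC dimension $V$ has expected uniform deviation at most $C\sqrt{V/Q}$ [15, Theorem 8.3.23]. By the bounded differences inequality, with probability at least $1-e^{-x}$,
$$
\max_{w,\ell}|\mathbb E_Qf_{w,\ell}-\mathbb Ef_{w,\ell}|\le C\sqrt{(K\log A+x)/Q}.
$$

**The corrections.** Fix $(w,\ell)$ and put $U=g+\lambda|g|$. Then $|U|\le2b$ and $\mathbb EU^2\le4b\,\mathbb E|g|$. By Bernstein's concentration inequality, with probability at least $1-2e^{-y}$,
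$$
|\mathbb E_QU-\mathbb EU|\le\sqrt{\frac{8by\,\mathbb E|g|}{Q}}+\frac{Cby}{Q}\le\lambda\mathbb E|g|+\frac{Cby}{\lambda Q}.
$$
Take $y=x+(K+1)\log(3N)$ and a union bound over the at most $(3N)^{K+1}$ pairs. Since $N\le N_0$, we have $y\le x+CKT^{1/8}$. Hence
$$
\frac{by}{\lambda Q}\le C\big(xQ^{-5/8}+\sqrt{K/Q}\big).
$$

**Combining the two.** Put $\mathcal E=C\big(\sqrt{(K\log A+x)/Q}+xQ^{-5/8}\big)$. With probability at least $1-3e^{-x}$, all pairs $(w,\ell)$ satisfy
$$
\mathbb EP_\ell(p_w)-\mathcal E\le J(w,\ell)\le\mathbb EP_\ell(p_w)+2\lambda\mathbb E|g_{w,\ell}|+\mathcal E .
$$
In the left inequality, the penalty has cancelled the deviation term $\lambda\mathbb E|g|$. By (4) and the minimality of $(\widehat w,\widehat\ell)$, every pair satisfies
$$
R(\widehat w)\le\mathbb EP_\ell(p_w)+2\lambda\mathbb E|g_{w,\ell}|+3\eta+2\mathcal E .
$$

Choose $w\in W$ with $\|w-w^\star\|_1\le1/N$. Write $\tau=\tau_\ell$, $\psi=\psi_\ell$, and
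$$
X=M_q(w^\star),\qquad X^\circ=M_q(w),\qquad\widehat X=\widehat M(w).
$$
Then $|X^\circ-X|\le1/N\le\tau/4$. Use (5) with $\alpha=0$, the bound (9), and $T^{-1/8}\le e^{-m/8}$. For every admissible $\ell$ we obtain
$$
R(\widehat w)-R(w^\star)\le\mathbb P\{0<X\le2\tau\}+3\mathbb E\psi(X^\circ)+6e^{-m/8}\mathbb E\psi(\widehat X)+12\eta+2\mathcal E.\tag{10}
$$
Hoeffding's inequality, applied to each coordinate of $\bar\xi$, also gives
$$
\mathbb P\{|\widehat X-X^\circ|>s\mid q\}\le2Ae^{-Ns^2/2}.\tag{11}
$$

Note that $\eta\le C_\beta N^{-\beta}\le C_\beta D_K^{-\beta}$. If $N$ is bounded in terms of $\beta$, the theorem is trivial. We may therefore assume that $N$ is large enough for the two choices of $\ell$ below to be at most $\ell_0+N$.

### 4.3 One-sided margin

If $X\notin(0,2\tau]$, then $\psi\le2^{-\ell}$ at every point within $\tau/2$ of $X$. By (11) with $s=\tau/4$,
$$
\begin{aligned}
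\mathbb E\psi(X^\circ)&\le\mathbb P\{0<X\le2\tau\}+2^{-\ell},\\
\mathbb E\psi(\widehat X)&\le\mathbb P\{0<X\le2\tau\}+2^{-\ell}+2Ae^{-N\tau^2/32}.
\end{aligned}
$$
We have $N\tau^2/32\ge8\ell^2/m$ and $m/8+8\ell^2/m\ge2\ell$. Since $2A\le2^\ell$,
$$
e^{-m/8}\cdot2Ae^{-N\tau^2/32}\le2^{\ell}e^{-2\ell}\le2^{-\ell}.
$$
So (10) gives
$$
R(\widehat w)-R(w^\star)\le10L(2\tau_\ell)^\beta+15\cdot2^{-\ell}+12\eta+2\mathcal E .
$$
Take $\ell=\ell_0+\lceil\beta\log_2N\rceil$. Then $2^{-\ell}\le N^{-\beta}$ and $\tau_\ell\le C_\beta\log(AN)/D_K$. This is the bound claimed on $\mathcal P_1$.

### 4.4 Two-sided margin

Take $\ell=\ell_0+\lceil\beta\rceil$, so that $\tau\le C_\beta\log A/D_K$. By the layer-cake formula, the two-sided condition implies
$$
\mathbb EF(|X|)\le L\beta\int_0^\infty F(t)t^{\beta-1}\,dt\quad\text{for every nonincreasing }F\ge0.\tag{12}
$$
Define
$$
F_1(t)=\min\{1,(4\tau/t)^\ell\},\qquad F_2(t)=\min\{1,2Ae^{-Nt^2/32}\}.
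$$
If $|X|>4\tau$ and $|X'-X|\le|X|/2$, then $|X'-\tau|\ge|X|/4$, and so $\psi(X')\le F_1(|X|)$. If $|X|\le4\tau$, then $F_1(|X|)=1$. Using (11) with $s=|X|/4$, we get
$$
\psi(X^\circ)\le F_1(|X|),\qquad\mathbb E[\psi(\widehat X)\mid q]\le F_1(|X|)+F_2(|X|).
$$

Since $\ell\ge\beta+1$, (12) gives $\mathbb EF_1(|X|)\le L(1+\beta)(4\tau)^\beta$. For $t\ge8\sqrt{\log(2A)/N}$ we have $F_2(t)\le e^{-Nt^2/64}$. Hence (12) also gives
$$
\mathbb EF_2(|X|)\le C_\beta L\big(\log(2A)/N\big)^{\beta/2}.
$$
In (10), this last quantity is multiplied by $e^{-m/8}\le C_\beta m^{-\beta/2}$. The first three terms of (10) are therefore at most $C_\beta L(\log A/D_K)^\beta$. This is the bound claimed on $\mathcal P_2$.

### 4.5 Discarded generations

If the original $N$ exceeds $N_0$, the bounds above hold with $N_0$ in place of $N$. Their last term is then at most
$$
\big(\log(AN_0)/\sqrt{N_0}\big)^\beta\le(CT)^\beta e^{-\beta T^{1/8}/2}\le C_\beta\sqrt{K/Q},
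$$
which is absorbed by the first term. This proves Theorem 2. ∎

Integrating the tail bound over $x$, and using $D_K\asymp_KD$, gives both upper bounds in Theorem 1.

## 5. Lower bounds

### 5.1 An asymmetric moment-matching measure

For a signed measure $\nu$, write $\nu^\pm$ for its positive and negative parts, $|\nu|=\nu^++\nu^-$, and $\|\nu\|=|\nu|(\mathbb R)$.

**Lemma 6.** Let $1\le r\le k$ be integers. Put $a=r/(200k)$, $E_-=[-1,-a]$ and $E_+=[a,1]$. There is a finitely supported signed measure $\nu$ on $E_-\cup E_+$ that annihilates all polynomials of degree at most $k$ and satisfies
$$
\nu(E_+)=1,\qquad|\nu|(E_+)\le2,\qquad\|\nu\|\le40^r .
$$

*Proof.* We first show that no real polynomial $P$ of degree at most $k$ satisfies
$$
|P|\le40^{-r}\text{ on }E_-,\qquad|P-1|\le\tfrac12\text{ on }E_+.\tag{13}
$$
Suppose one does, and let $S=\max_{[-1,1]}|P|\ge1/2$. There is $x_0\in[-a,a]$ with $|P(x_0)|\ge S/3$: take $x_0=a$ if $S\le3/2$, and take a maximizer of $|P|$ otherwise.

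The trigonometric polynomial $P(\sin\vartheta)$ has degree at most $k$. By the maximum principle, its modulus is at most $Se^{k|\operatorname{Im}\vartheta|}$. Since $|\arcsin z|\le2|z|$ on the complex unit disc, we get $|P(z)|\le Se^{2k|z|}$ there. Cauchy's estimate on circles of radius $50a=r/(4k)$ gives
$$
|P^{(r)}(x)|/r!\le S\big(e/(50a)\big)^r\qquad\text{for }x\in[-2a,a].
$$

Interpolate $P$ at the $r$ points $-a-ja/r$, $0\le j<r$. All of them lie in $E_-$ and within $3a$ of $x_0$. The absolute values of the Lagrange basis polynomials at $x_0$ sum to at most
$$
\sum_{j=0}^{r-1}\frac{(3r)^{r-1}}{j!\,(r-1-j)!}=\frac{(6r)^{r-1}}{(r-1)!}\le\frac{(6e)^r}{6}.
$$
The interpolation remainder at $x_0$ is at most $S(3e/50)^r\le S/6$. Hence
$$
S/3\le\tfrac16(6e/40)^r+S/6 .
$$
This gives $S\le6e/40<1/2$, a contradiction.

Now give $C(E_-\cup E_+)$ the norm $\max\{40^r\max_{E_-}|f|,\ 2\max_{E_+}|f|\}$. Since (13) is impossible, $\mathbf 1_{E_+}$ is at distance at least one from the polynomials of degree at most $k$. The Hahn–Banach and Riesz theorems give a measure $\nu$ annihilating these polynomials, with
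$$
\nu(E_+)=1,\qquad40^{-r}|\nu|(E_-)+\tfrac12|\nu|(E_+)\le1 .
$$
This implies the stated bounds.

Finally, use Carathéodory's theorem to replace each of $\nu^+$ and $\nu^-$, on each of $E_+$ and $E_-$, by a finitely supported positive measure with the same moments of orders $0,\dots,k$. All the stated properties are preserved. ∎

### 5.2 Rescaling

Given $Q,n\ge1$, put
$$
k=\min\{n,\lceil\log(eQ)\rceil\},\qquad h=\tfrac18\sqrt{k/n}.
$$
For $1\le r\le k$, let $\mu$ be the image of $\nu$ under $x\mapsto hx$. It is supported on $\{\gamma\le|z|\le h\}$, where we set
$$
\gamma=\frac{r}{1600\sqrt{nk}},\qquad\varepsilon=\frac{\gamma^\beta}{80}.
$$
We only use values of $r$ for which
$$
40^r\varepsilon\le\tfrac12.\tag{14}
$$
This always holds for $r=1$. Put $u=\varepsilon\|\mu\|/2$ and $s=\varepsilon|\mu|((0,1])/2$. Then $s\le u\le1/4$. Both measures $\varepsilon\mu^\pm$ have total mass $u$, and
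$$
\varepsilon\mu^\pm((0,1])=s\pm\varepsilon/2\le2\varepsilon.\tag{15}
$$

Let $\mathsf B_z$ be the law of $n$ independent signs with mean $z$. Its density with respect to the uniform law on $\{-1,1\}^n$ is $\prod_i(1+z\sigma_i)$. By Cauchy–Schwarz and the orthonormality of the monomials in $\sigma$,
$$
\Big\|\int\mathsf B_z\,d\mu(z)\Big\|^2\le\sum_{k<j\le n}\binom nj\Big(\int z^j\,d\mu\Big)^2\le\|\mu\|^2\sum_{k<j\le n}\Big(\frac{ek}{64j}\Big)^j .
$$
The last sum is empty if $k=n$. Otherwise it is at most $\sum_{j>k}e^{-3j}\le e^{-2k}\le Q^{-2}$. By (14),
$$
\Big\|\varepsilon\int\mathsf B_z\,d\mu(z)\Big\|\le\frac1{2Q}.\tag{16}
$$

### 5.3 Hard ensemble instances

Take $n=N$. On a question of *type* $(z_1,z_2)$, model $i\in\{1,2\}$ gives the gold answer with probability $(1+z_i)/2$, and gives answer $2$ otherwise. Models $3,\dots,K$ have the same answer distribution as model 2. The margin is then $w_1z_1+(1-w_1)z_2$.

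Define two finitely supported probability laws $\Pi_\pm$ on types. Each assigns

- the measure $\varepsilon\mu^\pm(dz)$ to the types $(z,-1)$;
- mass $(1-u-s)/2$ to $(1,-1)$;
- mass $(1-u+s)/2$ to $(-1,1)$.

**Risk gap.** A weight with $w_1>1/2$ solves only questions that $\mathbf e_1$ solves. A weight with $w_1\le1/2$ solves only questions that $\mathbf e_2$ solves. By (15), $R(\mathbf e_2)-R(\mathbf e_1)=\pm\varepsilon/2$ under $\Pi_\pm$. So $\mathbf e_1$ is optimal under $\Pi_+$ and $\mathbf e_2$ is optimal under $\Pi_-$. Choosing the wrong one of the regions $\{w_1>1/2\}$ and $\{w_1\le1/2\}$ costs at least $\varepsilon/2$.

**Margins.** At $\mathbf e_2$, all margins are $\pm1$. At $\mathbf e_1$, no margin lies in $(-\gamma,\gamma)$, and the margins in $(0,1)$ have total mass at most $2\varepsilon\le\gamma^\beta/2$. So the one-sided condition holds, with a factor of two to spare for $t<1$. If $r=1$, the margins in $(-1,1)$ have total mass $u\le20\varepsilon\le\gamma^\beta/2$, and the two-sided condition holds in the same way. Both conditions are automatic for $t\ge1$.

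**Indistinguishability.** Given the type, only model 1 is random. By (16), the two laws of the answers to $Q$ questions with independent types are at total variation distance at most $1/2$.

**Question identities.** Split $[0,1]$ into $B$ equal intervals, and give each interval an independent type drawn from $\Pi_\pm$. This defines two priors on instances. Let $B\to\infty$, with everything else fixed.

By the law of large numbers, with probability $1-o(1)$ the instance lies in $\mathcal P_1$ (in $\mathcal P_2$ if $r=1$), and the wrong region costs at least $\varepsilon/4$.

With probability $1-o(1)$, the $Q$ questions fall in distinct intervals. Conditional on any such questions, their types are i.i.d. from $\Pi_\pm$. So the two prior-averaged laws of the full data are at total variation distance at most $1/2+o(1)$.

The two probabilities that an estimator chooses the wrong region therefore sum to at least $1/2-o(1)$. If its worst-case expected excess risk over the class is $\mathcal R$, each of these probabilities is at most $4\mathcal R/\varepsilon+o(1)$. Thus $\mathcal R\ge\varepsilon/16$. Since $Nk\le2D^2$, we have proved
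$$
\mathcal R_2\ge c_\beta D^{-\beta},\qquad
\mathcal R_1\ge c_\beta(r/D)^\beta\quad\text{for every }r\le k\text{ satisfying (14)}.\tag{17}
$$

### 5.4 Completing the proof of Theorem 1

**The term $Q^{-1/2}$.** This is the usual two-point bound, also proved in [1]. Take $\varepsilon=1/(2\sqrt Q)$. Let $\Pi_\pm$ put mass $1/2\pm\varepsilon/4$ on $(1,-1)$ and the rest on $(-1,1)$. The risk gap is $\varepsilon/2$, and all margins at the optimal vertex are $\pm1$. The Kullback–Leibler divergence per question is at most $\varepsilon^2$, so Pinsker's inequality bounds the total variation distance by $1/2$. The argument of Section 5.3 gives
$$
\mathcal R_1\ge\mathcal R_2\ge\frac1{32\sqrt Q}.
$$
Together with (17), this proves the lower bound for $\mathcal R_2$.

**The logarithm in $\mathcal R_1$.** If $Q<N^{\beta/2}$, then
$$
(\log(eN)/D)^\beta\le C_\beta N^{-\beta/4}\le C_\beta Q^{-1/2},
$$
and there is nothing more to prove. If $Q\ge N^{\beta/2}$, take
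$$
r=\max\Big\{1,\Big\lfloor\frac{\min\{\beta,1\}}{20}\log N\Big\rfloor\Big\}.
$$
Then $r\le k$ and $r\ge c_\beta\log(eN)$. If $r\ge2$, we have $40^r\le N^{\beta/5}$ and $\gamma\le\sqrt{r/N}\le N^{-1/4}$. So (14) holds in all cases. Now (17) gives $\mathcal R_1\ge c_\beta(\log(eN)/D)^\beta$. ∎

## 6. Proof of Theorem 3

**Upper bound.** The case $n=1$ is trivial, so let $n\ge2$ and $N=\lfloor n/2\rfloor$. Arrange $S_j$ ones and $n-S_j$ zeros in uniformly random order. Given $Z_j$, this produces $n$ independent Bernoulli variables with mean $(1+Z_j)/2$. Use the first $N$ as the gold indicators of model 1, and the complements of the next $N$ as those of model 2.

These are the answers from an instance with $K=A=2$ and margin $(2w_1-1)Z$. One of $\mathbf e_1,\mathbf e_2$ is optimal, and the instance lies in $\mathcal P_2$. The estimator of Theorem 2 uses only the answers, so we can apply it.

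Guess $+1$ exactly when $\widehat w_1\ge1/2$. The regret of this guess is at most $R(\widehat w)-R(w^\star)$, which gives the upper bound. The randomization can be removed at the cost of a factor of two, by returning the more probable guess given the counts.

**Lower bound.** Use Section 5.2 with $r=1$, and put
$$
G_\pm=\varepsilon\mu^\pm+(\tfrac12-s)\delta_1+(\tfrac12-u+s)\delta_{-1}.
$$
These are probability measures. They satisfy the margin condition, because they put no mass in $(-\gamma,\gamma)$ and mass $u\le\gamma^\beta$ in $(-1,1)$. By (15), $\theta(G_\pm)=\pm\varepsilon$. By (16), the two laws of $(S_1,\dots,S_Q)$ are at total variation distance at most $1/2$. Hence
$$
\mathcal R^{\rm dec}_{Q,n}\ge\varepsilon/4\ge c_\beta\big(n\min\{n,\log(eQ)\}\big)^{-\beta/2}.
$$
The bound $\mathcal R^{\rm dec}_{Q,n}\ge cQ^{-1/2}$ is Proposition 4.3 of [1]. It also follows from the two-point calculation in Section 5.4, with $G$ supported on $\{-1,1\}$.

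**Failure of the conjecture.** Since $\log y\ge1-1/y$, for $1\le d\le n$ we have
$$
\log\kappa_{d,n}\ge\frac12\sum_{r=0}^{d-1}\frac{2r+2}{n+r+2}\ge\frac{d^2}{6n}.
$$
Let $Q=\lceil(n\log n)^\beta\rceil$ with $n$ large. If $d^2\ge3\beta n\log\log n$, then $\kappa_{d,n}\ge(\log n)^{\beta/2}$, so $\kappa_{d,n}/\sqrt Q\gtrsim n^{-\beta/2}$. Otherwise $d^{-\beta}\gtrsim(n\log\log n)^{-\beta/2}$. Therefore
$$
\Psi_\beta(Q,n)\gtrsim(n\log\log n)^{-\beta/2}.
$$
The rate just proved is $\mathcal R^{\rm dec}_{Q,n}\asymp(n\log n)^{-\beta/2}$ at this $Q$, which gives the stated ratio. ∎
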